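\documentclass[11pt]{article}
\usepackage[numbers]{natbib}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{csquotes}

\newcommand{\apv}{\mathsf{apv}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\AVC}{\mathbb{AVC}}
\newcommand{\elec}{\mathcal{E}}
\newcommand{\comp}[1]{\overline{#1}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\kapvveto}{$k$-\textsc{ApprovalVeto}}
\newcommand{\pluveto}{\textsc{PluralityVeto}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Counting Approvals: One Inequality for the \\
Metric Distortion of the $k$-Approval Veto Core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kizilkaya and Kempe determined the metric distortion of the $k$-approval veto core
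in elections with $m$ candidates. It is $2\min(k+1,m)-1$ for the \emph{utilitarian}
objective and $3$ for the \emph{egalitarian} objective. For the
\emph{$\alpha$-percentile} objective, it is $5$ if $\alpha \ge k/(k+1)$ and unbounded
otherwise. Their upper bounds need a separate argument for each objective, and rest on
matchings in domination graphs and on several earlier distortion bounds.

We give a short proof of the whole theorem from the definition of the core and the
triangle inequality. Let $w$ be in the core and let $o$ be any other candidate. We show
that, for every $t \ge 0$, the voters who would gain more than $2t$ if $o$ replaced $w$
outnumber the voters at distance more than $t$ from $o$ by a factor of at most
$\min(k,m-1)$. Integrating over $t$ gives the utilitarian bound, and each of the other
two upper bounds follows from a single value of $t$. Two explicit elections supply all
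the lower bounds.
\end{abstract}

\begin{displayquote}
\emph{\ldots\ measures are too often decided, not according to the rules of justice and
the rights of the minor party, but by the superior force of an interested and overbearing
majority.}

\hfill James Madison (Federalist No.~10)
\end{displayquote}

\begin{displayquote}
\emph{We agree to try strength by counting heads instead of breaking heads \ldots}

\hfill James Fitzjames Stephen (Liberty, Equality, Fraternity)
\end{displayquote}

\section{Introduction}
\label{sec:intro}

A veto lets a minority avoid the outcomes it fears most, but it can also remove the
outcome that serves the electorate best. The rule \kapvveto\ \cite{KK23,KK25} controls the
strength of the veto with one integer $k$. In an election with $n$ voters and $m$
candidates, every voter gives a point to each of her $k$ favorites. The voters then cast
$k$ vetoes each, in any order. A veto takes a point from the voter's least preferred
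candidate who still has one, and eliminates everyone she ranks lower. The candidates who
survive under some order form the \emph{$k$-approval veto core}. For $k=1$, the rule is a
version of \pluveto\ \cite{KK22}. For $k=m$, its core is the proportional veto core of
Moulin \cite{Moulin81}.

Kizilkaya and Kempe \cite{KK25} showed that minorities gain protection as $k$ grows, and
computed the price in terms of \emph{metric distortion} \cite{ABEPS18}. In this model, the
rankings reflect unknown distances between voters and candidates, and a winner is compared
with the best candidate under the least favorable distances that fit the rankings. A
candidate may be judged by the sum of its distances to the voters (\emph{utilitarian}), by
their \emph{$\alpha$-percentile}, or by their maximum (\emph{egalitarian}).

\paragraph{Our Contributions}

We give a simpler proof of their main theorem. Throughout, $m \ge 2$ and
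\[ \kappa = \min(k,\,m-1). \]

\begin{theorem}[Kizilkaya and Kempe {\cite[Theorem~1]{KK25}}]
\label{thm:main}
Let $1 \le k \le m$.
\begin{enumerate}
\item The utilitarian distortion of a candidate in the $k$-approval veto core is at most
$2\kappa+1 = 2\min(k+1,m)-1$. This value is attained for all $k$ and $m$.
\item If $\alpha \ge \frac{\kappa}{\kappa+1}$, and in particular if
$\alpha \ge \frac{k}{k+1}$, its $\alpha$-percentile distortion is at most $5$. For all $k$
and $\alpha \ge \frac{k}{k+1}$, this value is attained for a suitable $m$.
\item If $\alpha < \frac{\kappa}{\kappa+1}$, its $\alpha$-percentile distortion can be
infinite. With any $m>k$, this covers all $\alpha < \frac{k}{k+1}$.
\item Its egalitarian distortion is at most $3$. This value is attained for all $k$
and $m$.
\end{enumerate}
\end{theorem}

The statement makes the role of $m$ explicit. The two percentile lower bounds of
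\cite{KK25} also choose $m$ as part of the instance, and Remark~\ref{rem:m} shows that this
is unavoidable.

All three upper bounds come from one inequality between the sizes of two sets of voters
(Lemma~\ref{lem:count}). Its proof uses twice that the winner is not blocked, and then
counts approvals. It needs no matching, flow, or linear program, and it covers $k=m$ along
with $k<m$. Among the lower bounds, one election on the real line settles parts 1, 3
and~4, and a cyclic election settles part~2. None of our proofs invokes a result from the
literature.

\paragraph{Related Work}

Metric distortion originates with Anshelevich et al.\ \cite{ABP15,ABEPS18}. After progress
by Munagala and Wang \cite{MW19} and Kempe \cite{Kempe20}, the optimal deterministic
distortion of $3$ was reached by Gkatzelis, Halpern and Shah \cite{GHS20} through perfect
matchings in \emph{domination graphs}. Kizilkaya and Kempe \cite{KK22,KK23} and Peters
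\cite{Peters23} related these matchings to veto rules and their cores.

The original proof of Theorem~\ref{thm:main} has four arguments for the upper bounds. For
the utilitarian objective and $k<m$, it applies a theorem of Berger et al.\ \cite{BFGT24}
on weighted veto cores, which is proved with fractional matchings in an auxiliary graph. An
appendix offers an alternative, which decomposes a regular bipartite graph into matchings
and routes a dual flow in the sense of \cite{Kempe20}. The case $k=m$ is derived from a
lemma of \cite{ABP15}. The percentile bound combines Hall's condition with lemmas of
\cite{ABEPS18} and \cite{BFGT24}. The egalitarian bound combines a perfect matching with two
lemmas on Pareto domination.

More recently, Rossi \cite{Rossi26} bounded the utilitarian distortion of the veto core for
a general scoring vector $\mathbf{s}$ between $1+2(\|\mathbf{s}\|_1-s_m)$ and
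$1+2\|\mathbf{s}\|_1$. For $k$-approval, these bounds read $2\kappa+1$ and $2k+1$. We know
that preprint only through excerpts, and so do not compare our proofs with it.

Several of our ingredients are borrowed. Comparing two costs one threshold at a time is the
method of Charikar et al.\ \cite{CRWW24}, developed for the biased metrics of \cite{CR22}
and used again by Frank \cite{Frank26} and Ye \cite{Ye26}. Appendix~C.3 of \cite{CRWW24}
analyzes \pluveto\ in that framework, and the case $k=1$ of Lemma~\ref{lem:count} should be
regarded as a form of that argument. The flow proof in \cite{KK25} already singles out the
voters who approve the optimal candidate, and bounds their number by a blocking coalition.
Our election on the line adapts the standard two-candidate example of \cite{ABEPS18}. Our
cyclic election is the one of \cite{KK25}, itself an extension of an example in
\cite{ABEPS18}, with simpler distances. What we add is the threshold inequality for every
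$k$, and the observation that it implies all the upper bounds.

\section{Preliminaries}
\label{sec:prelims}

In an \emph{election}, each voter $v$ in a set $V$ of size $n$ has a strict ranking
$\succ_v$ of a set $C$ of $m$ candidates. For $T \subseteq V$ and $S \subseteq C$, the
notation $S \succ_T w$ means that $c \succ_v w$ for all $c \in S$ and $v \in T$. We write
$\comp{T} = V \setminus T$ and $\comp{S} = C \setminus S$.

A voter \emph{approves} the first $k$ candidates in her ranking. Let $\apv(c)$ be the number
of voters who approve $c$, and let $\apv(S) = \sum_{c \in S} \apv(c)$. Thus, $\apv(C) = nk$.

\subsection{$k$-Approval Veto Core}

\begin{definition}[$k$-Approval Veto Core \cite{KK23,KK25}]
\label{def:core}
A set $T$ of voters \emph{blocks} a candidate $w$ if there is an $S \subseteq C$ with
$S \succ_T w$ and $|T|/n > 1 - \apv(S)/(nk)$. The \emph{$k$-approval veto core} $\AVC_k$
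consists of the candidates that no set of voters blocks.
\end{definition}

Clearing denominators, $w \in \AVC_k$ if and only if all $T \subseteq V$ and $S \subseteq C$
with $S \succ_T w$ satisfy
\begin{equation}
\label{eq:core}
\apv(S) \le k\,|\comp{T}|,
\qquad\text{or equivalently,}\qquad
k\,|T| \le \apv(\comp{S}).
\end{equation}
These inequalities hold trivially when $S$ or $T$ is empty. The members of $\AVC_k$ are
exactly the possible winners of \kapvveto\ \cite{KK23}, but we will work only with
\eqref{eq:core}.

\section{Minority Protection}
\label{sec:minority}

The guarantee for minorities is not part of Theorem~\ref{thm:main}, and its proof in
\cite{KK25} is already short. We recall it as a first use of \eqref{eq:core}.

\begin{theorem}[\cite{KK25}]
If every voter in $T$ ranks all of $S$ below all of $\comp{S}$, and $|T|/n > |S|/k$, then
$S$ contains no member of $\AVC_k$.
\end{theorem}

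\begin{proof}
If $w \in S \cap \AVC_k$, then $\comp{S} \succ_T w$, and \eqref{eq:core} gives
$k|T| \le \apv(S) \le n|S|$.
\end{proof}

\section{Metric Distortion}
\label{sec:distortion}

After fixing the model, we prove the counting lemma. We then take the objectives in turn,
giving the upper bound first and the lower bounds second.

\subsection{Framework}

A metric $d$ on $V \cup C$ is \emph{consistent} with the election if $c \succ_v c'$ implies
$d(v,c) \le d(v,c')$. In particular, $d(v,c) < d(v,c')$ forces $c \succ_v c'$. Of the $n$
numbers $d(v,c)$ with $v \in V$, let $\cost^+(c)$ be the sum and $\cost^1(c)$ the maximum.
For $\alpha \in [0,1)$, let $\cost^\alpha(c)$ be the $(\floor{\alpha n}+1)$-th smallest.
These are the \emph{utilitarian}, \emph{egalitarian}, and \emph{$\alpha$-percentile} costs
of $c$.

\begin{definition}[Metric Distortion \cite{ABEPS18}]
For each of the three costs, the \emph{distortion} of a candidate $w$ is the supremum of
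$\cost(w)/\min_{o \in C}\cost(o)$ over all consistent metrics.
\end{definition}

We allow distinct points to be at distance $0$, reading $0/0$ as $1$ and $x/0$ as $\infty$
for $x>0$. This does not weaken the lower bounds. Adding $\epsilon > 0$ to the distance
between every two distinct points yields a consistent metric in the strict sense, and our
ratios are recovered as $\epsilon \to 0$.

\subsection{The Counting Lemma}

Fix a consistent metric $d$, a candidate $w \in \AVC_k$, and an arbitrary candidate $o$. For
$t \ge 0$, define the sets of \emph{far} and \emph{hurt} voters by
\[
F_t = \{ v \in V \mid d(v,o) > t \},
\qquad
H_t = \{ v \in V \mid d(v,w) > d(v,o) + 2t \}.
\]
Voters outside $F_t$ are called \emph{near}.

\begin{lemma}
\label{lem:count}
$|H_t| \le \kappa\,|F_t|$ for every $t \ge 0$.
\end{lemma}

\begin{proof}
We may assume that some voter is hurt, so that $d(o,w) > 2t$ by the triangle inequality.
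Every near voter $v$ then has $d(v,w) > t \ge d(v,o)$, and prefers $o$ to $w$. Applying
\eqref{eq:core} to the near voters and $S = \{o\}$ gives
\begin{equation}
\label{eq:near}
\apv(o) \le k\,|F_t|.
\end{equation}

Let $B = \{ c \in C \mid d(o,c) \le 2t \}$. If $v$ is hurt and $c \in B$, then
$d(v,c) \le d(v,o) + 2t < d(v,w)$. Applying \eqref{eq:core} to the hurt voters and $S = B$
gives
\begin{equation}
\label{eq:hurt}
k\,|H_t| \le \apv(\comp{B}).
\end{equation}

It remains to count the approvals outside $B$.
\begin{itemize}
\item A voter who approves $o$ gives at most $k-1$ of them, since $o \in B$.
\item A near voter $v$ who does not approve $o$ gives none. She prefers each approved
candidate $c$ to $o$, so $d(o,c) \le d(v,o) + d(v,c) \le 2\,d(v,o) \le 2t$.
\item A far voter who does not approve $o$ gives at most $k$.
\end{itemize}
Together with \eqref{eq:hurt} and \eqref{eq:near}, this yields
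\[
k\,|H_t| \;\le\; (k-1)\,\apv(o) + k\,|F_t| \;\le\; k\,(k-1)\,|F_t| + k\,|F_t|,
\]
that is, $|H_t| \le k|F_t|$. If $k=m$, everyone approves $o$, so the last term is absent and
$|H_t| \le (m-1)|F_t|$.
\end{proof}

\subsection{Utilitarian Metric Distortion}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
A voter $v$ lies in $H_t$ exactly when $t < (d(v,w)-d(v,o))/2$, and in $F_t$ exactly when
$t < d(v,o)$. By Lemma~\ref{lem:count},
\[
\frac{\cost^+(w) - \cost^+(o)}{2}
\;\le\; \int_0^\infty |H_t|\,\mathrm{d}t
\;\le\; \kappa \int_0^\infty |F_t|\,\mathrm{d}t
\;=\; \kappa \cdot \cost^+(o),
\]
so $\cost^+(w) \le (2\kappa+1)\,\cost^+(o)$.

For tightness, let $\elec$ be the following election with $m$ candidates and $n = \kappa+1$
voters. There are $\kappa$ \emph{majority} voters, who rank $o$ first and $w$ second, and
one \emph{dissenter}, who ranks $w$ first and $o$ last. Note that $\apv(o)=k$: if $k<m$, then
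$o$ is approved by the $k$ majority voters, and if $k=m$, by all $m$ voters. If
$S \succ_T w$ for nonempty $S$ and $T$, then $S = \{o\}$ and the dissenter is not in $T$.
Hence $\apv(S) = k \le k|\comp{T}|$, which shows that $w \in \AVC_k$.

On the real line, put $o$ at $0$, the dissenter at $1$, and all other candidates at $2$. Put
the majority voters at a point $y \le 0$. The resulting distances $d_y$ are consistent with
$\elec$. Under $d_0$, we have $\cost^+(o) = 1$ and $\cost^+(w) = 2\kappa+1$.
\end{proof}

\subsection{$\alpha$-Percentile Metric Distortion}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2, upper bound]
Let $t = \cost^\alpha(o)$. At least $\floor{\alpha n}+1 > \kappa n/(\kappa+1)$ voters are
near, so Lemma~\ref{lem:count} gives
\[ |F_t| + |H_t| \le (\kappa+1)\,|F_t| < n. \]
Some voter is therefore neither far nor hurt. She is within $t$ of $o$ and within $3t$ of
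$w$, so $d(o,w) \le 4t$. Every near voter is thus within $5t$ of $w$, and
$\cost^\alpha(w) \le 5t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
Take $\elec$ with the distances $d_0$. Since $n = \kappa+1$ and
$\alpha < \kappa/(\kappa+1)$, we have $\floor{\alpha n}+1 \le \kappa$. There are $\kappa$
voters located at $o$, and no voter is closer than $1$ to $w$. Hence $\cost^\alpha(o) = 0$
and $\cost^\alpha(w) \ge 1$.
\end{proof}

The constant $5$ requires a second election.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2, tightness]
Let $n = m = \floor{1/(1-\alpha)}+1$. Since $\alpha \ge k/(k+1)$, we have $m \ge k+2$.
Moreover, $1 < (1-\alpha)m \le 2$, so $\floor{\alpha n}+1 = n-1$, and $\cost^\alpha(c)$ is
the second largest distance from a voter to $c$. Let voter $v_i$ have the cyclic ranking
\[ c_i \succ \cdots \succ c_m \succ c_1 \succ \cdots \succ c_{i-1}. \]
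Every candidate has $k$ approvals. No two voters put $c_1$ in the same position, so any
nonempty $T$ has a member who ranks at most $m-|T|$ candidates above $c_1$. Thus,
$S \succ_T c_1$ implies $\apv(S) = k|S| \le k|\comp{T}|$, and $c_1 \in \AVC_k$.

Join each voter $v_i$ to each candidate $c_j$ by an edge of length
\[
\begin{cases}
5 & \text{if } i=1 \text{ or } (i,j) = (2,1),\\
1 & \text{if } 2 \le i \le j,\\
3 & \text{otherwise,}
\end{cases}
\]
and let $d$ be the shortest-path metric. Any indirect path from a voter to a candidate has
at least three edges, so its length is at least $3$. If it starts at $v_1$ or ends at $c_1$,
one of these edges has length at least $3$, so the path has length at least $5$. Hence every
edge is a shortest path. The lengths are nondecreasing along each ranking, so $d$ is
consistent. Now, $v_1$ and $v_2$ are at distance $5$ from $c_1$, while all voters but $v_1$
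are at distance $1$ from $c_m$. Therefore, $\cost^\alpha(c_1) = 5$ and
$\cost^\alpha(c_m) = 1$.
\end{proof}

\begin{remark}
The same examples give the stronger lower bounds stated in the body of \cite{KK25}. By
symmetry, every candidate of the cyclic election has distortion at least $5$, so no
deterministic rule does better for any $\alpha \in [1/2,1)$. For $\alpha < k/(k+1)$ and
$m>k$, change $\elec$ to have $a$ majority voters and $b$ dissenters, where
$\alpha < a/(a+b) < k/(k+1)$. Then $\apv(o) = a < kb$, so the dissenters block $o$, while $w$
remains in the core. The distances $d_0$ now show that \emph{every} member of the core has
infinite distortion.
\end{remark}

\begin{remark}
\label{rem:m}
The percentile lower bounds cannot hold for every prescribed $m \ge k$. Let $k=m$,
$\alpha \ge (m-1)/m$, and $t = \cost^\alpha(o)$. Then $k|F_t| < n = \apv(o)$, so
\eqref{eq:near} fails, which means that nobody is hurt. All near voters are then within $3t$
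of $w$, and the distortion is at most~$3$.
\end{remark}

\subsection{Egalitarian Metric Distortion}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 4]
Let $t = \cost^1(o)$. Nobody is far, so by Lemma~\ref{lem:count}, nobody is hurt. Thus,
$d(v,w) \le d(v,o) + 2t \le 3t$ for every voter $v$. For tightness, take $\elec$ with the
distances $d_{-1}$, under which $\cost^1(o) = 1$ and $\cost^1(w) = 3$.
\end{proof}

\section{Conclusion and Future Directions}
\label{sec:conclusion}

Lemma~\ref{lem:count} explains why the three objectives depend on $k$ so differently. The
parameter enters only as the number of hurt voters that one far voter can account for. This
number multiplies the utilitarian loss, it determines the percentile $\kappa/(\kappa+1)$ at
which the far and hurt voters can no longer cover the electorate, and it is irrelevant when
nobody is far.

The lemma also applies to other objectives. For $p \ge 1$, integrating it against
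$p\,t^{p-1}\,\mathrm{d}t$ gives
\[
\sum_{v \in V} \max\bigl(d(v,w)-d(v,o),\,0\bigr)^p \;\le\; 2^p \kappa \sum_{v \in V} d(v,o)^p .
\]
By Minkowski's inequality, the core has distortion at most $1+2\kappa^{1/p}$ for the $\ell_p$
norm of the distances. This interpolates between parts 1 and 4 of Theorem~\ref{thm:main}. We
leave open the exact value for $1<p<\infty$. It would also be interesting to know whether a
count of this kind helps with the question, raised in \cite{KK25}, of the least distortion
compatible with a given level of minority protection.

\end{document}
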